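# A rigidity theory of affine Toda equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the affine Toda equations of a cyclic Higgs bundle of rank $n$ on a compact Riemann surface of genus at least two, with an arbitrary sign in front of each exponential term. For Hitchin's signs the solution is unique. For other signs the maximum principle fails and uniqueness can be lost. When the determinant of the Higgs field has simple zeros, we prove two substitutes for uniqueness.

(i) *Rigidity.* For all signs, the monodromy character of the associated family of flat connections is locally constant on the set of solutions.

(ii) *Finiteness.* For the signs of the compact real form, which include the sinh-Gordon equation, solutions of bounded mass fall into finitely many isospectral classes. Uhlenbeck's Gauss equation for minimal surfaces in hyperbolic three-manifolds has finitely many solutions.

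Both follow from a theorem on the Deligne–Hitchin twistor space: the cyclically symmetric holomorphic sections through two given regular points form a discrete set. Finally, we apply this theorem to elliptic curves with conical singularities.

**Notation and conventions.**

- $X$ is a compact connected Riemann surface of genus at least two, with canonical bundle $K_X$ and a fixed conformal metric. We fix $n\ge2$ and put $\varpi=e^{2\pi i/n}$.
- We write $\lambda=e^{s+i\phi}$, $x=-\tanh s$ and $y=1/\cosh s$. Thus $x^2+y^2=1$ and $y'=xy$.
- $\langle f\rangle$ is the average of $f$ over $\phi$, and $D_r=\{|\lambda|<r\}$.
- Positive constants $c,C$ may change from line to line. They do not depend on the section being estimated.

## 1. Introduction

One aim of the theory of generalized Lamé curves of Chou, Wang and Wu [CWW] is the unitary monodromy problem. In §1.4.1 they place this problem in non-abelian Hodge theory: one should solve Hitchin's equation for a companion Higgs field, with the sign belonging to the compact real form. They observe that uniqueness then fails and the correspondence folds. A basic question is whether the solutions with a given Higgs bundle are at least discrete.

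When the determinant of the Higgs field vanishes, the equation is Liouville's. Its solutions are governed by finitely many accessory parameters, and the question was recently settled by Tan [Ta]. This paper treats a nonzero determinant, where no such reduction to an ordinary differential equation is available.

### 1.1. Affine Toda equations

#### 1.1.1. Cyclic Higgs bundles

Let $E=\bigoplus_{j\in\mathbb Z/n}L_j$ be a sum of holomorphic line bundles with trivial determinant. Let $\Phi=\sum\varphi_j$, where $\varphi_j:L_j\to L_{j+1}\otimes K_X$ is holomorphic, and put $q=\prod\varphi_j\in H^0(K_X^n)$.

Fix signs $\epsilon_j=\pm1$. For a diagonal Hermitian metric $h$ of determinant one, put $\Phi^\dagger=\sum\epsilon_j\varphi_j^*$. The affine Toda equation is

$$F_h+[\Phi,\Phi^\dagger]=0.\tag{1.1}$$

In local holomorphic frames, with $h_j=e^{w_j}$, it reads

$$\partial_z\partial_{\bar z}w_j=\epsilon_{j-1}a_{j-1}-\epsilon_ja_j,\qquad a_j=|\varphi_j|^2e^{w_{j+1}-w_j}.\tag{1.2}$$

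We call $\sum_j\int_Xa_j$ the *mass* of $h$. Hitchin's equation is the case where all $\epsilon_j=1$. We call the case where all $\epsilon_j=-1$ the *compact case*.

For $n=2$, $L_1=K_X^{1/2}$, $\varphi_1=1$ and $\varphi_2=q$, the unknown is a conformal metric $e^u|dz|^2$. The signs $(-,-)$ and $(+,-)$ give respectively

$$u_{z\bar z}+2e^u-2|q|^2e^{-u}=0,\tag{1.3}$$

$$u_{z\bar z}-2e^u-2|q|^2e^{-u}=0.\tag{1.4}$$

Up to scaling, (1.3) is the Gauss equation of surfaces of nonzero constant mean curvature in $\mathbb R^3$, and of any constant mean curvature in $S^3$. Equation (1.4) is the Gauss equation of minimal surfaces in hyperbolic three-manifolds. In both, $q$ is the Hopf differential.

#### 1.1.2. The associated family

Let $D_h$ be the Chern connection. Equation (1.1) says that

$$\nabla_h^\lambda=D_h+\lambda^{-1}\Phi+\lambda\Phi^\dagger$$

is flat for every $\lambda\in\mathbb C^*$. Let $\rho_h(\lambda)$ be its monodromy. In the compact case $\rho_h(\lambda)$ is unitary for $|\lambda|=1$.

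Two solutions are *isospectral* if their monodromies have the same character for every $\lambda$. We give the set of solutions the $C^\infty$ topology.

### 1.2. Main results

#### 1.2.1. Rigidity for all signs

**Theorem 1.1** (cf. §7.1). *Suppose that $q$ has simple zeros. For any signs $\epsilon_j$, every solution of (1.1) is isospectral to all solutions sufficiently close to it.*

No nondegeneracy is assumed, so the theorem also holds at the points where the correspondence folds. A solution defines a holomorphic section of the Deligne–Hitchin twistor space. Its values at $\lambda=0,\infty$ depend only on $(E,\Phi)$ and the signs. We prove rigidity for all such sections, with no reality condition.

**Theorem 1.2** (cf. Theorem 6.2). *Let $P_0,P_\infty$ be $SL_n(\mathbb C)$-Higgs bundles with smooth spectral curves. The holomorphic sections through $P_0$ and $P_\infty$ whose monodromy character is invariant under $\lambda\mapsto\varpi\lambda$ form a discrete set.*

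The proof uses two functionals on this space of sections. The *action* is constant on connected components. The *energy* is the real part of a holomorphic function. The main estimate, Theorem 6.1, shows that the energy is proper and bounded below wherever the action is bounded above. By the minimum principle each component is compact, and it is then a point.

#### 1.2.2. Application I: The compact real form

**Theorem 1.3** (cf. §7.3). *Suppose that $q$ has simple zeros. In the compact case, the solutions of mass at most $\Lambda$ fall into finitely many isospectral classes, for every $\Lambda$. If $n=2$, a solution $h$ is isolated unless, for some $\lambda\in\mathbb C^*$ with $|\lambda|\ne1$, every trace of $\rho_h(\lambda)$ equals $\pm2$.*

Consider closed surfaces in $\mathbb R^3$ or $S^3$ with a given constant mean curvature, conformal structure $X$, and Hopf differential with simple zeros. By Gauss–Bonnet, the area bounds the mass. So those of bounded area fall into finitely many isospectral classes.

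#### 1.2.3. Application II: Minimal surfaces in hyperbolic three-manifolds

**Theorem 1.4** (cf. §7.3). *For every $X$ and every $q\in H^0(K_X^2)$ with simple zeros, the Gauss equation (1.4) has finitely many solutions.*

#### 1.2.4. Application III: Elliptic curves

Let $p_1,\dots,p_N$ be distinct points of an elliptic curve $E_\tau$. Let $Q=\sum A_i\zeta(z-p_i)+B$, with $\sum A_i=0$ and all $A_i\neq0$. Adding the determinant term to the singular Liouville equation of [CWW] gives

$$\Delta u+e^u-|Q|^2e^{-u}=8\pi\sum n_i\delta_{p_i}.\tag{1.5}$$

We require $u-4n_i\log|z-p_i|$ to be bounded near $p_i$.

**Theorem 1.5** (cf. §7.4). *Suppose that $Q$ has simple zeros and that each $n_i$ is a rational number in $(-\frac12,0)$. Then the solutions of (1.5) with $\int e^u\le\Lambda$, lifted to a suitable fixed branched cover, fall into finitely many isospectral classes.*

### 1.3. Relation to previous works

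#### 1.3.1. Unitary monodromy

Eremenko [Er] proved finiteness of spherical metrics with four conical points on a sphere, or one on a torus. Tan [Ta] proved finiteness of Fuchsian equations with unitarizable monodromy on compact surfaces. Dimakis and Wentworth [DW] treat discreteness of real $SL_n$-opers.

These results concern finite-dimensional spaces of differential operators and correspond to $q=0$. We take from [Er], [Ta] and Baba's work [Ba] the strategy of complexifying the solution set and studying it at infinity. The estimates here are different, and none of those results is used.

#### 1.3.2. Integrable systems and twistor theory

The geometry of (1.1) is described in [BPW] and [Bar]. On a torus, the sinh-Gordon equation has large isospectral families of solutions [PS], [H3]. In higher genus, Heller [He, Theorem 7] showed that isospectral minimal surfaces in $S^3$ differ by dressing transformations. Proposition 7.1 follows his line of argument.

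The use of general twistor sections to describe such equations comes from [BiHR]. Our energy is modelled on the holomorphic energy of sections in [BeHR]. Kaledin and Verbitsky [KV, Proposition 8.15] showed that the unweighted area of twistor sections is plurisubharmonic. Deforming a rational curve through two fixed points is the idea of Mori's bend-and-break argument.

#### 1.3.3. Geometric analysis

Uhlenbeck [Uh] began the study of (1.4). Huang and Lucia [HL] found at least two solutions for small nonzero $q$. Huang, Lucia and Tarantello [HLT] analysed multiplicity and blow-up. We know of no earlier finiteness theorem for (1.3) or (1.4). The compactness statement, Lemma 7.2, is a standard application of [BM] and a Pohozaev identity.

### 1.4. Future perspectives

Three questions remain open.

1. If $q$ has multiple zeros, the Hitchin fibre can contain rational curves, and the proof of Proposition 5.1 fails.
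2. Theorem 1.5 does not cover the double poles of a full generalized Lamé potential, or positive weights.
3. The argument gives no bound for the number of solutions.

## 2. Twistor sections

### 2.1. The Hitchin moduli space

Let $\mathcal M$ be the moduli space of $SU(n)$-solutions $(A,\Psi)$ of

$$F_A+[\Psi,\Psi^*]=0,\qquad \bar\partial_A\Psi=0.$$

It is the moduli space of polystable $SL_n(\mathbb C)$-Higgs bundles [H1], [S1]. Let $\mathcal M^{\rm st}$ be the stable locus. We use three known facts.

**(M1)** [H1], [S2, §3]. The manifold $\mathcal M^{\rm st}$ is hyperkähler. A tangent vector is a pair $(a,\psi)$ of endomorphism-valued forms of types $(0,1)$ and $(1,0)$, which solves the linearized equations and is orthogonal to the gauge orbit. The metric $g$ is the real $L^2$ product. The complex structures are

$$I(a,\psi)=(ia,i\psi),\qquad J^\phi(a,\psi)=ie^{i\phi}(\psi^*,-a^*),\qquad K^\phi=IJ^\phi.$$

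So $\partial_\phi J^\phi=K^\phi$ and $\partial_\phi K^\phi=-J^\phi$. We write $\omega_I=g(I\cdot,\cdot)$, and likewise for the others.

**(M2)** [S2, §4]. The Deligne–Hitchin space $\mathcal Z\to\mathbb P^1$ is the complex space obtained by gluing the moduli spaces of semistable $\lambda$-connections on $X$ and on $\bar X$. Over $\mathbb C^*$ it is the product of $\mathbb C^*$ with the character variety. The map

$$((A,\Psi),\lambda)\longmapsto d_A+\lambda^{-1}\Psi+\lambda\Psi^*$$

extends to a homeomorphism $\mathcal M\times\mathbb P^1\to\mathcal Z$. It identifies the stable part of $\mathcal Z$ with the twistor space of $\mathcal M^{\rm st}$, whose fibre over $\lambda$ carries the complex structure $I_\lambda=xI+yJ^\phi$. The non-stable part is a closed analytic subset.

**(M3)** [H2], [BNR]. The Hitchin map $\mathbf b:\mathcal M\to\mathcal B=\bigoplus_{k=2}^nH^0(K_X^k)$, given by the characteristic polynomial of $\Psi$, is proper. Over the open set of smooth spectral curves all points are stable, and $\mathbf b$ is a submersion whose fibres are tori.

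Fix linear coordinates on each $H^0(K_X^k)$, and give them *weight* $k$. Let $\xi$ generate the circle action $\Psi\mapsto e^{i\theta}\Psi$. Put $\mu=\frac12\|\Psi\|^2$ and $\beta^\phi=g(K^\phi\xi,\cdot)$.

**Lemma 2.1.**

1. *We have $|\xi|^2\le2\mu$, $d\mu=-g(I\xi,\cdot)$, and $d\beta^\phi=\omega_{J^\phi}$ for fixed $\phi$.*
2. *We have $\int_X|[\Psi,\Psi^*]|\le C\sqrt\mu$.*
3. *A coordinate $H$ of $\mathbf b$ of weight $k$ satisfies $|H|\le C\mu^{k/2}$ and $|dH(a,\psi)|\le C\mu^{(k-1)/2}\|\psi\|$. Moreover $\mu\le C(1+\sum_H|H|^{2/k})$.*

*Proof.* The vector $\xi$ is the orthogonal projection of $(0,i\Psi)$. This gives the first two claims of (1). The circle action pulls $\omega_{K^\phi}$ back to $\omega_{K^{\phi-\theta}}$, so Cartan's formula gives the third.

If $\Psi\ne0$, it generates a line subbundle of $\operatorname{End}E\otimes K_X$ of nonnegative degree. Curvature decreases in holomorphic subbundles, so Hitchin's equation gives $\int_X|[\Psi,\Psi^*]|^2/|\Psi|^2\le C$. Cauchy–Schwarz gives (2).

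On the finite-dimensional space $H^0(K_X^k)$, every norm is equivalent to $(\int_X|\cdot|^{2/k})^{k/2}$. The first two bounds in (3) now follow from Hölder's inequality. A normal nilpotent matrix is zero. By homogeneity we therefore have, pointwise,

$$|\Psi|^2\le C\Big(|[\Psi,\Psi^*]|+\sum_k|\mathbf b_k|^{2/k}\Big).$$

Integrating and using (2) gives the last bound. ∎

### 2.2. Cyclic sections

Let $\Gamma$ be a finite group of automorphisms of $X$. It is trivial except in §7.4. The fixed set $\mathcal M^\Gamma$ meets $\mathcal M^{\rm st}$ in a hyperkähler submanifold.

**Definition 2.2.** A point $P\in\mathcal M^\Gamma$ is *regular* if some closed ball in $\mathcal B^\Gamma$ centred at $\mathbf b(P)$ has the following property. Its preimage $U\subset\mathcal M^\Gamma$ consists of stable points, and $\mathbf b$ maps $U$ onto the ball as a submersion whose fibres are finite unions of tori.

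For trivial $\Gamma$, every point with smooth spectral curve is regular, by (M3).

By (M2), a holomorphic section of $\mathcal Z$ is a continuous map $\sigma:\mathbb P^1\to\mathcal M$. Where it is stable, it is smooth and satisfies

$$\sigma_\phi=I_\lambda\sigma_s.\tag{2.1}$$

We call $\sigma$ *cyclic* if its monodromy character is invariant under $\lambda\mapsto\varpi\lambda$. Equivalently, $\sigma(\varpi\lambda)=\varpi\cdot\sigma(\lambda)$ for the circle action.

Fix regular points $P_0,P_\infty$. Let $\mathcal S$ be the set of cyclic sections with values in $\mathcal M^\Gamma$ such that $\sigma(0)=P_0$ and $\sigma(\infty)=P_\infty$. By Douady [Do, §10], $\mathcal S$ with the compact-open topology is a reduced complex space, and evaluation is holomorphic. Each $\sigma\in\mathcal S$ is stable outside a finite subset of $\mathbb C^*$.

Write $\sigma_\phi=(a,\psi)$. For a coordinate $H$ of $\mathbf b\circ\sigma$ of weight $k$, equation (2.1) gives $H_s+ixH_\phi=-y\,dH(J^\phi\sigma_\phi)$. Hence

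$$|H_s+ixH_\phi|\le Cy\,\mu^{(k-1)/2}\|a\|.\tag{2.2}$$

### 2.3. Non-stable points

**Lemma 2.3.** *Every point of $\mathcal Z$ over $\mathbb C^*$ has a neighbourhood $\mathcal N$ with the following property. Let $\sigma$ be the $\mathcal M$-component of a holomorphic disc in $\mathcal N$ that is not contained in the non-stable part. Then*

$$\int\chi^2|\nabla\sigma|^2\le C_{\mathcal N}\int|\nabla\chi|^2$$

*for every test function $\chi$ on the disc.*

*Proof.* Let $\phi_0$ be the argument of $\lambda$ at the given point. Choose $\mathcal N$ so that $\mu\le C$ and $y\cos(\phi-\phi_0)\ge c$ on it. At stable points of the disc,

$$d(\sigma^*\beta^{\phi_0})=\sigma^*\omega_{J^{\phi_0}}=\tfrac12\,y\cos(\phi-\phi_0)|\nabla\sigma|^2\,d\mathrm{Area}.$$

Also $|\sigma^*\beta^{\phi_0}|\le C|\nabla\sigma|$. Multiply by $\chi^2$, integrate by parts, and apply Cauchy–Schwarz. This proves the claim when $\chi$ vanishes near the non-stable points. Those points are isolated, so logarithmic cutoffs remove the restriction. ∎

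Thus $\nabla\sigma\in L^2$ for $\sigma\in\mathcal S$. The same cutoffs justify Stokes' formula across the non-stable points, for any one-form of size $O(1+|\nabla\sigma|)$ with integrable differential. We use this without further comment.

## 3. Energy and action

For $\sigma\in\mathcal S$, define functions of $s$ by

$$\mathsf m=\langle\mu\rangle,\qquad \mathsf e=\langle|\sigma_\phi|^2\rangle,\qquad \mathsf v=\langle g(\xi,\sigma_\phi)\rangle,\qquad \mathsf w=y^{-1}\langle\beta^\phi(\sigma_\phi)\rangle.$$

Define the *energy*, the *action* and the *size* of $\sigma$ by

$$\mathcal E=\int_{\mathbb R}(\mathsf e-\mathsf v)\,ds,\qquad \mathcal A=\int_{\mathbb R}(1+sx)\,\mathsf e\,ds,\qquad T=1+\int_{\mathbb R}(1+s^2)\,\mathsf e\,ds.$$

The integrals converge because $\sigma$ is smooth at $0$ and $\infty$. Put $\mu_*=\mu(P_0)$ for $s<0$ and $\mu_*=\mu(P_\infty)$ for $s>0$.

### 3.1. Circle averages

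**Proposition 3.1.** *In the sense of distributions,*

$$\mathsf w'=\mathsf e-\mathsf v,\qquad \mathsf m'=x\mathsf v+y^2\mathsf w.\tag{3.1}$$

*The energy $\mathcal E$ is the real part of a holomorphic function on $\mathcal S$, and*

$$\mathcal A=\int_{\mathbb R}(\mathsf v-\mathsf m+\mu_*)\,ds+\int_{\mathbb R}\big(1-\log(2\cosh s)\big)(\mathsf e-\mathsf v)\,ds.\tag{3.2}$$

*Proof.* By (2.1), $g(V,\sigma_s)=g(I_\lambda V,\sigma_\phi)$ for every tangent vector $V$. We have

$$-I_\lambda I=x+yK^\phi,\qquad I_\lambda J^\phi=xK^\phi-y.$$

The first identity and $d\mu=-g(I\xi,\cdot)$ give the formula for $\mathsf m'$. The second, with Lemma 2.1(1), gives

$$(y\mathsf w)'=\big\langle\omega_{J^\phi}(\sigma_s,\sigma_\phi)+g(J^\phi\xi,\sigma_s)\big\rangle=y\mathsf e+xy\mathsf w-y\mathsf v.$$

Since $y'=xy$, this proves (3.1).

It follows that $\mathcal E=\mathsf w(+\infty)-\mathsf w(-\infty)$. The derivative of $\sigma$ at $0$ has the form $\lambda\mapsto\lambda V_0$, with $V_0\in(T_{P_0}\mathcal M,I)$. The vector $V_0$ is the difference between the tangent vectors of $\sigma$ and of the constant section at $(P_0,0)\in\mathcal Z$. It therefore depends holomorphically on $\sigma$. The limit

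$$\mathsf w(-\infty)=\tfrac12\big\langle g(K^\phi\xi,\,ie^{i\phi}V_0)\big\rangle$$

is real linear in $V_0$, so it is the real part of a holomorphic function. The same holds at $\infty$.

Finally, (3.1) gives

$$(1+sx)\mathsf e=\mathsf v+s\mathsf m'+(1+sx)\mathsf w'-sy^2\mathsf w.$$

The function $sy^2$ is the derivative of $-sx-\log(2\cosh s)$, which vanishes at $\pm\infty$. Integrating the second and fourth terms by parts gives (3.2). ∎

By Lemma 2.1(1), both $|\mathsf v|$ and $|\mathsf m'|$ are at most $\sqrt{2\mathsf m\mathsf e}$. Since $\int\sqrt{\mathsf e}\,ds\le\sqrt{\pi T}$, we get $\mathsf m\le CT$. Also $|\nabla\sqrt{2\mu}|\le|\nabla\sigma|$. The Sobolev inequality on cylinders of unit length then gives

$$\mathsf m\le CT,\qquad \int_{s_0}^{s_0+1}\langle\mu^p\rangle\,ds\le C_pT^p\qquad(s_0\in\mathbb R,\ 1\le p<\infty).\tag{3.3}$$

### 3.2. Conservation of the action

**Proposition 3.2.** *The action $\mathcal A$ is constant on each connected component of $\mathcal S$.*

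*Proof.* **Step 1: Continuity.** A convergent sequence in $\mathcal S$ converges smoothly away from the non-stable points of its limit. Near such a point, apply Lemma 2.3 with a logarithmic cutoff equal to $1$ near the point. It shows that $|\nabla\sigma|^2$ does not concentrate there. So $\mathcal A$ is continuous.

Any two points of a connected complex space are joined by a chain of holomorphic discs. It therefore suffices to treat a holomorphic family parametrized by $t$ in a disc.

**Step 2: The first variation.** Suppose first that the family is everywhere stable. Put

$$\Omega=s\,\omega_I+\cosh s\;\omega_{J^\phi}.$$

This is a combination of three closed forms on $\mathcal M^{\rm st}$, with coefficients that parametrize a catenoid. By (2.1), $\Omega(\sigma_s,\sigma_\phi)=(1+sx)|\sigma_\phi|^2$.

Let a dot denote a derivative in a real $t$-direction. Closedness of the three forms and integration by parts give

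$$\begin{aligned}2\pi\dot{\mathcal A}&=\iint\big[(\partial_\phi\Omega)(\dot\sigma,\sigma_s)-(\partial_s\Omega)(\dot\sigma,\sigma_\phi)\big]\,ds\,d\phi\\&=\iint g\big(\dot\sigma,\ (I+\sinh s\,J^\phi)\sigma_\phi-\cosh s\,K^\phi\sigma_s\big)\,ds\,d\phi.\end{aligned}$$

There are no boundary terms. Indeed $\Omega=O(e^{|s|})$, while $\sigma_\phi=O(e^{-|s|})$, and $\dot\sigma=O(e^{-|s|})$ because the endpoints are fixed. The last integrand vanishes by (2.1), since

$$\big(I-\tfrac xyJ^\phi\big)\big(xI+yJ^\phi\big)=\tfrac1yK^\phi.$$

**Step 3: Non-stable points.** Step 2 holds in the sense of distributions in $t$, provided the pulled-back Kähler forms $\sigma^*\omega$ are locally integrable and closed in $(t,\lambda)$.

Outside a discrete set of values of $t$, the non-stable set is locally a disjoint union of holomorphic graphs. Near one graph, take holomorphic coordinates $(t,w)$ in which it is $w=0$. Lemma 2.3 bounds $\int|\nabla_t\sigma|^2$ uniformly on the discs $w=\text{const}\ne0$. It also bounds $\int|\nabla_w\sigma|^2$ uniformly on the discs $t=\text{const}$. Hence $\sigma^*\omega$ is locally integrable. For a logarithmic cutoff $\chi(w)$ vanishing near $0$,

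$$\|d\chi\wedge\sigma^*\omega\|_{L^1}\le C\int|\nabla\chi|\big(|\nabla_w\sigma||\nabla_t\sigma|+|\nabla_t\sigma|^2\big)\le C\|\nabla\chi\|_{L^2}.$$

The right side can be made arbitrarily small, so $\sigma^*\omega$ is closed. Thus $\mathcal A$ is constant outside a discrete set of $t$, and by Step 1 it is constant everywhere. ∎

## 4. A Wirtinger inequality

This is the only section that uses cyclic symmetry.

### 4.1. Loops of matrices

**Lemma 4.1.** *Let $\Psi:\mathbb R\to\mathfrak{sl}_n(\mathbb C)$ be locally $W^{1,2}$. Suppose that $\Psi(\phi+2\pi/n)=\varpi\,G\Psi(\phi)G^{-1}$ for some $G\in U(n)$. Put*

$$v=\langle\operatorname{Re}\operatorname{tr}(i\Psi\Psi'^*)\rangle,\qquad f=\langle|[\Psi,\Psi^*]|\rangle.$$

*There are constants $C_1,C_2$, depending only on $n$, such that $d=\langle|\Psi'|^2\rangle-v+C_1f$ satisfies*

$$d\ge f,\qquad v\ge\tfrac34\langle|\Psi|^2\rangle-C_2\big(d+|\langle\det\Psi\rangle|^{2/n}\big).$$

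*Proof.* We may assume $G=\operatorname{diag}(e^{2\pi it_k/n})$. Then

$$\Psi_{kl}=\sum_{\nu\in t_k-t_l+n\mathbb Z}c_{kl}^\nu\, e^{i(1+\nu)\phi},\qquad \langle|\Psi'|^2\rangle-v=\sum(\nu^2+\nu)|c^\nu_{kl}|^2.$$

Form a directed graph on $\{1,\dots,n\}$, with an edge from $k$ to $l$ of cost $\nu^2+\nu$ for each such $\nu$. On a simple cycle of length $p\le n$ we have $\sum\nu=nj$ for an integer $j$. Its cost is at least

$$(nj)^2/p+nj\ \ge\ n(j^2+j)\ \ge\ 0.$$

The cost is zero only if all its $\nu$ equal $0$, or if $p=n$ and all its $\nu$ equal $-1$.

Let $\theta_k$ be the infimum of the costs of paths starting at $k$, including the empty path. Cycles have nonnegative cost and each edge costs at least $-\frac14$. Hence $-n/4\le\theta_k\le0$. Also $\nu^2+\nu\ge\theta_k-\theta_l$ on every edge. With $\Theta=\operatorname{diag}(\theta_k)$,

$$\langle|\Psi'|^2\rangle-v=\sum(\nu^2+\nu-\theta_k+\theta_l)|c^\nu_{kl}|^2+\langle\operatorname{tr}(\Theta[\Psi,\Psi^*])\rangle.\tag{4.1}$$

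Every term of the sum is nonnegative. This proves $d\ge f$ for large $C_1$.

Suppose that no $C_2$ works. By homogeneity there are counterexamples with $\langle|\Psi|^2\rangle=1$ and $C_2\to\infty$. They satisfy $v<\frac34$ and $v^2\le\langle|\Psi'|^2\rangle\le d+\frac34$. Hence $d\to0$ and $\langle\det\Psi\rangle\to0$. Along a subsequence, $G$ converges, and $\Psi$ converges uniformly and weakly in $W^{1,2}[0,2\pi]$. The limit satisfies

$$\langle|\Psi|^2\rangle=1,\qquad f=0,\qquad\langle\det\Psi\rangle=0,\qquad \langle|\Psi'|^2\rangle\le v\le\tfrac34.$$

Since $f=0$, the weights $|c_{kl}^\nu|^2$ entering and leaving each vertex have equal sums. So every edge of nonzero weight lies on a simple cycle of such edges. By (4.1), each of these edges has cost $\theta_k-\theta_l$, so the cycle has cost zero. Thus only $\nu=0$ and $\nu=-1$ occur, and $\Psi=\Psi_0+e^{i\phi}\Psi_1$.

If $\Psi_0=0$, then $v=1$, a contradiction. Otherwise there is an $n$-cycle of edges with $\nu=-1$ and nonzero weights. The $t_k$ are then distinct modulo $n$, so these are the only edges with $\nu=-1$. Hence $\langle\det\Psi\rangle=\det\Psi_0\ne0$, again a contradiction. ∎

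### 4.2. Loops of Higgs bundles

For $\sigma\in\mathcal S$, put

$$\mathsf d=\mathsf e-\mathsf v+C_1\Big\langle\int_X|[\Psi,\Psi^*]|\Big\rangle,\qquad \mathsf q=\langle\det\Psi\rangle\in H^0(K_X^n).$$

**Proposition 4.2.** *For all but finitely many $s$,*

$$\mathsf d\ge\langle\|a\|^2\rangle,\qquad \mathsf v\ge\tfrac32\mathsf m-C\big(\mathsf d+|\mathsf q|^{2/n}\big),\qquad 0\le\mathsf d-(\mathsf e-\mathsf v)\le C\sqrt T.$$

*Proof.* Choose $s$ so that $\sigma$ is stable on the circle $|\lambda|=e^s$. Lift $\phi\mapsto\sigma$ to a path $(A,\Psi)(\phi)$ of solutions, orthogonal to the gauge orbits. Then $\Psi'=\psi$.

The paths $(A,\varpi\Psi)(\phi)$ and $(A,\Psi)(\phi+2\pi/n)$ are horizontal lifts of the same path in $\mathcal M^{\rm st}$. They therefore differ by a gauge transformation independent of $\phi$. So Lemma 4.1 applies at every point of $X$. Integrating over $X$ gives the first two inequalities. The third follows from Lemma 2.1(2) and (3.3). ∎

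## 5. Estimates near the poles

We show that a section cannot concentrate at scales smaller than a fixed negative power of $T$. This is where regularity of the endpoints is used. Let $U$ be as in Definition 2.2 for $P_0$, and let $\delta$ be the radius of the corresponding ball.

**Proposition 5.1.** *There are $c,C,\kappa>0$ such that the following holds for every $\sigma\in\mathcal S$, with $r=cT^{-2n-4}$. We have $\sigma(D_r)\subset U$, and*

$$\int_{|\lambda-\lambda_1|<\varrho}|\nabla\sigma|^2\le CT(\varrho/r)^\kappa\qquad(|\lambda_1|\le r/2,\ \varrho\le r/2).\tag{5.1}$$

*Proof.* Put $b=\mathbf b\circ\sigma-\mathbf b(P_0)$. In Steps 1 and 2, $r\le\frac18$ is arbitrary.

**Step 1: $b$ is small on average.** On $D_1$ we have $y\le2|\lambda|$ and $1-x\le2|\lambda|^2$. By (2.2) and Lemma 2.1(3), each coordinate $H$ of $b$ of weight $k$ satisfies

$$|\partial_{\bar\lambda}H|\le C|\lambda|\,\mu^{(k-1)/2}|\nabla\sigma|.\tag{5.2}$$

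The function $H/\lambda$ is bounded near $0$. By (3.3) and Hölder's inequality, its $\bar\partial$-derivative has norm at most $CT^{n/2}$ in $L^{4/3}(D_1)$. Its own $L^1$ norm on $D_1\setminus D_{1/2}$ obeys the same bound.

Write $H/\lambda$ as a Cauchy transform plus a holomorphic function. The Cauchy transform maps $L^{4/3}$ to $L^4$, so $\|H/\lambda\|_{L^4(D_{1/2})}\le CT^{n/2}$. Therefore

$$\int_{D_{4r}}|b|^2\le Cr^3T^n.\tag{5.3}$$

**Step 2: $\nabla b$ is small over $U$.** Let $Y$ be the vector of all monomials in the coordinates of $b$ whose weight lies between $1$ and $n!$. Lemma 2.1(3) gives $1+|Y|\ge c(1+\mu)^{n!/2}$. Together with (5.2), it also gives

$$|\nabla Y|\le C(1+|Y|)|\nabla\sigma|,\qquad|\partial_{\bar\lambda}Y|\le C|\lambda|(1+|Y|)|\nabla\sigma|.$$

Pull back the Fubini–Study form $dd^c\log(1+|Y|^2)$ to the disc. Up to a positive constant, its density is $|\partial_\lambda Y|_{FS}^2-|\partial_{\bar\lambda}Y|_{FS}^2$. The pulled-back primitive has size at most $C\min(1,|Y|)|\nabla\sigma|\le C|b||\nabla\sigma|$.

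Apply Stokes' formula with a cutoff equal to $1$ on $D_{2r}$ and supported in $D_{4r}$. Using (5.3), we obtain

$$\int_{D_{2r}}|\nabla Y|^2_{FS}\le Cr^2T+\frac Cr\int_{D_{4r}}|b||\nabla\sigma|\le CT^nr^{1/2}.$$

Where $\sigma$ lies in $U$, the vector $Y$ is bounded. It contains the coordinates of $b$. Hence

$$\int_{D_{2r}\cap\sigma^{-1}(U)}|\nabla b|^2\le CT^nr^{1/2}.\tag{5.4}$$

**Step 3: The disc stays in $U$.** Near each point of $U\times\{0\}$, the complex manifold $\mathcal Z^\Gamma$ has holomorphic coordinates $(\lambda,z,w)$ with $z=\mathbf b-\mathbf b(P_0)$ on $\lambda=0$. By compactness we can fix finitely many such charts and $\varrho_0>0$ with the following property. Every $(P,\lambda)$ with $|\mathbf b(P)-\mathbf b(P_0)|\le\delta/2$ and $|\lambda|\le\varrho_0$ is the centre of a coordinate polydisc of radius $\varrho_0$ lying over $U$.

The difference between $z$ and $\mathbf b-\mathbf b(P_0)$ is smooth and vanishes on $\lambda=0$. So, along the section and inside these polydiscs,

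$$|z-b|\le C|\lambda|,\qquad|\nabla z|\le|\nabla b|+C|\lambda||\nabla\sigma|+C,\qquad|\nabla w|\le C(1+|\nabla\sigma|).$$

Put $\eta=c_0/T$ and $r=\eta^4T^{-2n}$, where $c_0$ is a small constant. Suppose that $|b|\ge\delta/2$ somewhere in $D_r$. Since $b$ is continuous and $b(0)=0$, there are points $\lambda_j\in D_r$ with $|b(\lambda_j)|=4j\eta$, for $1\le j\le\delta/(8\eta)$.

Let $(\lambda_j,z_j,w_j)$ be the coordinates of the corresponding point of the section. Consider the unit ball in the rescaled coordinates

$$\Big(\frac{\lambda-\lambda_j}r,\ \frac{z-z_j}\eta,\ \frac{w-w_j}{\varrho_0}\Big).$$

The section meets this ball in a closed analytic curve through the centre. By Lelong's inequality [Ch, §15], that curve has area at least $\pi$.

The curve lies over a subset of $D_{2r}\cap\sigma^{-1}(U)$ on which $|b-b(\lambda_j)|<2\eta$. These subsets are disjoint for different $j$. Summing the areas and using (5.4) gives

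$$\pi\Big\lfloor\frac{\delta T}{8c_0}\Big\rfloor\le C\big(1+T+\eta^{-2}T^nr^{1/2}\big)=C(2+T).$$

Here $C$ is independent of $c_0$, so this is false for small $c_0$. Hence $\sigma(D_r)\subset U$.

**Step 4: Decay.** Each component of $U$ is diffeomorphic to a closed ball times a torus. On it, $\omega_I=\omega_0+d\alpha$, where $\omega_0$ is a constant form on the torus.

Consider a disc in $U$ with boundary length $\ell$. Lifting to the universal cover bounds the integral of $\omega_0$ by $C\ell^2$. The boundary integral of $\alpha$ is at most $C\ell$ in general, and at most $C\ell^2$ for short loops. So the integral of $\omega_I$ over the disc is at most $C\ell^2$.

By (2.1), $\sigma^*\omega_I=\frac12x|\nabla\sigma|^2\,d\mathrm{Area}$, and $x\ge\frac12$ on $D_r$. The left side $F(\varrho)$ of (5.1) therefore satisfies $F(\varrho)\le C\varrho F'(\varrho)$. Integrating gives (5.1). ∎

Since $I_{-1/\bar\lambda}=-I_\lambda$, the map $\lambda\mapsto\sigma(-1/\bar\lambda)$ is a cyclic section with the endpoints exchanged. So Proposition 5.1 also holds at $\infty$.

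**Corollary 5.2.** *Put $L=C_0\log(2T)$, with $C_0$ a sufficiently large constant. Then $\mu\le C$ for $|s|\ge L$, and*

$$\int_{|s|\ge L}\Big[(1+s^2)\big(\mathsf e+\sqrt{\mathsf e}+|\mathsf v|\big)+|\mathsf m-\mu_*|\Big]\,ds\le C.$$

*Proof.* For $|s|\ge L$ the section lies in a fixed compact set. By (5.1), $\int_{|s|\ge R}\mathsf e\,ds\le e^{-\kappa R/2}$ for $R\ge L$. Now use $|\mathsf v|,|\mathsf m'|\le\sqrt{2\mathsf m\mathsf e}$. ∎

## 6. Discreteness of cyclic sections

### 6.1. The main estimate

**Theorem 6.1.** *For every $A_0$ there are $c,C>0$ such that every $\sigma\in\mathcal S$ with $\mathcal A(\sigma)\le A_0$ satisfies*

$$\mathcal E(\sigma)\ge\frac{c\,T}{(\log2T)^{4n}}-C.$$

*Proof.* Put $D=\int_{-L}^L\mathsf d\,ds\ge0$. Proposition 4.2 and Corollary 5.2 give

$$\mathcal E\ge D-CL\sqrt T.\tag{6.1}$$

It remains to bound $D$ from below.

**Step 1: The mean determinant.** Averaging (2.2) over $\phi$ removes the term $H_\phi$. So $|\mathsf q'|\le Cy\langle\mu^{(n-1)/2}\|a\|\rangle$. Integrate this from $-\infty$. The range $s\le-L$ contributes $O(1)$, by Corollary 5.2. On $[-L,L]$, use Cauchy–Schwarz, (3.3) and $\langle\|a\|^2\rangle\le\mathsf d$. This gives $|\mathsf q|\le C+CT^{(n-1)/2}D^{1/2}$, and hence

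$$|\mathsf q|^{2/n}\le C+CT^{1-1/n}D^{1/n}\qquad(|s|\le L).$$

**Step 2: The action controls $\mathsf m$.** In (3.2), the range $|s|\ge L$ contributes $O(1)$. On $[-L,L]$, Proposition 4.2 gives

$$\mathsf v-\mathsf m\ge\tfrac12\mathsf m-C\big(\mathsf d+|\mathsf q|^{2/n}\big),\qquad|\mathsf e-\mathsf v|\le\mathsf d+C\sqrt T.$$

Since $\mathcal A\le A_0$ and $\mu_*\ge0$, we obtain

$$\int_{-L}^L\mathsf m\,ds\le CL^2\big(D+\sqrt T+T^{1-1/n}D^{1/n}\big).$$

**Step 3: Conclusion.** From $\mathsf e\le\mathsf d+\sqrt{2\mathsf m\mathsf e}$ we get $\mathsf e\le2\mathsf d+2\mathsf m$. By Corollary 5.2 and Step 2,

$$T\le C+CL^2\int_{-L}^L\mathsf e\,ds\le CL^4\big(D+\sqrt T+T^{1-1/n}D^{1/n}\big).$$

For large $T$ this forces $D\ge cTL^{-4n}$. Together with (6.1), this proves the theorem. ∎

### 6.2. Proof of discreteness

**Theorem 6.2.** *If $P_0$ and $P_\infty$ are regular, then $\mathcal S$ is discrete.*

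*Proof.* We first show that sets on which $T$ is bounded are relatively compact in $\mathcal S$.

On fixed discs about $0$ and $\infty$, such sections take values in a compact set. They are uniformly Hölder there, by (5.1) and Morrey's lemma.

Next let $\gamma$ be an immersed loop in $X$. The logarithm of the norm of the holonomy of $d_A+\lambda^{-1}\Psi+\lambda\Psi^*$ along $\gamma$ is at most $C\cosh s\int_\gamma|\Psi|$. Averaging over parallel loops in an immersed annulus shows that the monodromy $\rho(\lambda)$ of the section satisfies

$$\log^+|\operatorname{tr}\rho(\lambda)(\gamma)|\le C_\gamma\big(1+\cosh s\,\sqrt\mu\big).$$

The left side is subharmonic in $\lambda$. By (3.3), it is locally uniformly bounded on $\mathbb C^*$. Finitely many traces embed the character variety as a closed affine subvariety. The theorems of Montel and Arzelà–Ascoli now give relative compactness.

Let $\mathcal C$ be a connected component of $\mathcal S$. By Proposition 3.2, $\mathcal A$ is constant on $\mathcal C$. By Theorem 6.1 and the first part of this proof, the sublevel sets of $\mathcal E$ in $\mathcal C$ are compact. So $\mathcal E$ attains its minimum on $\mathcal C$.

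Since $\mathcal E$ is the real part of a holomorphic function, it is constant on $\mathcal C$. Hence $\mathcal C$ is compact. Each holomorphic function $\sigma\mapsto\operatorname{tr}\rho(\lambda)(\gamma)$ is then constant on $\mathcal C$. These functions separate sections, so $\mathcal C$ is a point. Complex spaces are locally connected, so $\mathcal S$ is discrete. ∎

## 7. Applications to affine Toda equations

### 7.1. From solutions to sections

*Proof of Theorem 1.1.* A solution $h$ defines a holomorphic family of $\lambda$-connections $(\bar\partial+\lambda\Phi^\dagger,\ \lambda\partial_h+\Phi)$. At $\lambda=0$ it is $(E,\Phi)$. The spectral curve is the curve of $n$-th roots of $q$. It is smooth and irreducible, so $(E,\Phi)$ is stable.

At $\lambda=\infty$ the family gives the Higgs bundle $(E,\partial_h,\Phi^\dagger)$ on $\bar X$. The metric $h$ identifies this with the conjugate dual of $(E,\sum\epsilon_j\varphi_j)$. Its isomorphism class is thus independent of $h$, and its spectral curve is smooth.

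So $h$ defines a section $\sigma_h$ with fixed regular endpoints. Conjugation by $\operatorname{diag}(\varpi^j)$ shows that $\sigma_h$ is cyclic. The map $h\mapsto\sigma_h\in\mathcal S$ is continuous, hence locally constant by Theorem 6.2. ∎

### 7.2. Isolated solutions

**Proposition 7.1.** *Suppose that $q$ has simple zeros, and let $h$ be a solution of (1.1). Suppose that each $\lambda_0\in\mathbb C^*$ satisfies one of the following conditions:*

- *(a) $\rho_h(\lambda_0)$ is irreducible;*
- *(b) some $\rho_h(\lambda_0)(\gamma)$ has $n$ distinct eigenvalues;*
- *(c) we are in the compact case and $|\lambda_0|=1$.*

*Then $h$ is isolated.*

*Proof.* Let $h_k\to h$ be solutions. By §7.1 we may assume $\sigma_{h_k}=\sigma_h$. For all but finitely many $\lambda$, the intertwiners from $\nabla_h^\lambda$ to $\nabla_{h_k}^\lambda$ form a line. So near any $\lambda_0\in\mathbb P^1$ there is a holomorphic family of intertwiners $G(\lambda)$ with $G(\lambda_0)\ne0$. We claim that $G(\lambda_0)$ is invertible for large $k$.

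At $0$, at $\infty$ and in case (a), this follows from stability. Only finitely many other points remain.

In case (c), Schur's lemma shows that $G(\lambda)$ is a scalar multiple of an isometry, for nearby $\lambda\neq\lambda_0$ on the unit circle. The nonzero limit $G(\lambda_0)$ has the same form.

In case (b), diagonalize the monodromies along $\gamma$ on a small disc about $\lambda_0$. The eigenbases can be chosen holomorphic in $\lambda$ and convergent as $k\to\infty$. In these bases $G=\operatorname{diag}(t_1,\dots,t_n)$, and

$$\rho_{h_k}(\lambda)(\gamma')_{ij}=(t_i/t_j)\,\rho_h(\lambda)(\gamma')_{ij}\qquad(\gamma'\in\pi_1X).$$

By generic irreducibility, for each $i,j$ we can choose $\gamma'$ so that the right side is not identically zero. Then $t_i/t_j\to1$ on a fixed small circle. Its only possible zero or pole inside the circle is $\lambda_0$. By the argument principle, all the $t_i$ have the same order at $\lambda_0$ for large $k$. This proves the claim.

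Normalize the local families to have determinant one. They are then unique up to roots of unity, so they glue over $\mathbb P^1$. The resulting $G$ is independent of $\lambda$. It is an automorphism of the stable Higgs bundle $(E,\Phi)$, hence a scalar. So $h$ and $h_k$ have the same $\Phi^\dagger$, which forces $h_k=h$. ∎

### 7.3. Finiteness

**Lemma 7.2.** *Let $q\neq0$. In the compact case, the solutions of mass at most $\Lambda$ form a compact set. The solutions of (1.4) also form a compact set.*

*Proof.* For (1.4), integration over $X$ fixes the mass, and the maximum principle bounds $a_1$. So in both cases we consider a sequence of solutions of bounded mass.

Measure the $w_j$ against a fixed metric. Their Laplacians are bounded in $L^1$. Jensen's inequality bounds the mean of $w_{j+1}-w_j$ from above for every $j\in\mathbb Z/n$. Since $\sum w_j=0$, all the means are bounded. By the Brezis–Merle inequality [BM, Theorem 1], a subsequence converges smoothly outside the finitely many points where mass concentrates.

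Let $z=0$ be such a point. Put $\tilde a_j=-\epsilon_ja_j$, and let $\pi m_j$ be the atom at $0$ of the weak limit of $\tilde a_j$. In both cases $m_j\ge0$ for all $j$. Put $c_j=m_j-m_{j-1}$ and $\nu_j=1+\operatorname{ord}_0\varphi_j$.

Apply the Brezis–Merle inequality to the limit solution on rescaled annuli, whose mass tends to zero. This gives $|z|^2a_j\to0$ as $z\to0$. Green's formula for (1.2) then gives $z\,\partial_zw_j\to c_j$. These two limits imply $c_j-c_{j+1}\le\nu_j$.

Every solution of (1.2) satisfies

$$\partial_{\bar z}\sum_j(\partial_zw_j)^2=-2\sum_j\big(\partial_z\tilde a_j-\tilde a_j\,\varphi_j'/\varphi_j\big).$$

Multiply by $z$ and integrate over $|z|<r$. Pass to the limit of the sequence, and then let $r\to0$. We get

$$2\sum\nu_jm_j=\sum c_j^2=\sum m_j(c_j-c_{j+1})\le\sum\nu_jm_j.$$

So all $m_j$ vanish. No mass concentrates, and the convergence is smooth on $X$. ∎

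*Proof of Theorem 1.3.* The first assertion follows from Theorem 1.1 and Lemma 7.2. The second is Proposition 7.1, since a matrix in $SL_2(\mathbb C)$ has distinct eigenvalues unless its trace is $\pm2$. ∎

*Proof of Theorem 1.4.* For the signs $(+,-)$, a constant diagonal gauge transformation carries $\nabla_h^\lambda$ to

$$(D_h+\varphi_2-\varphi_2^*)+\lambda^{-2}\varphi_1+\lambda^2\varphi_1^*.$$

The connection in parentheses is unitary, and the whole family is flat. So that connection and $\varphi_1$ solve Hitchin's equations. The Higgs field $\varphi_1$ is nilpotent and nonzero, so this polystable rank two Higgs bundle is stable. Hence $\rho_h(\lambda)$ is irreducible for every $\lambda\in\mathbb C^*$.

By Proposition 7.1 every solution is isolated. By Lemma 7.2 there are finitely many. ∎

### 7.4. Elliptic curves with conical singularities

*Proof of Theorem 1.5.* **Step 1: Passing to a cover.** Choose $m\ge2$ with all $mn_i\in\mathbb Z$. By Selberg's lemma there is a Galois cover $\pi:X\to E_\tau$ with ramification index $m$ over each $p_i$, unramified elsewhere. Let $\Gamma$ be its group and $R_i$ the reduced fibre over $p_i$. The genus of $X$ is at least two. Put

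$$L_2=L_1^{-1}=\mathcal O\Big(\sum mn_iR_i\Big),\qquad\varphi_1=\pi^*dz/\sqrt8,\qquad\varphi_2=\pi^*(Q\,dz)/\sqrt8.$$

Along $R_i$, these sections have orders $m(2n_i+1)-1\ge0$ and $-2mn_i-1\ge0$. So they are holomorphic.

Give the canonical meromorphic section of $L_2$ the squared norm $e^{u/2}$. This turns a solution of (1.5) into a smooth $\Gamma$-invariant solution of (1.1) in the compact case. Integrating (1.5) shows that its mass is bounded in terms of $\Lambda$. The proof in §7.1 and Lemma 7.2 give the theorem, once we know that the endpoints are regular in $\mathcal M^\Gamma$.

**Step 2: Regularity.** The space $\mathcal B^\Gamma$ consists of the pull-backs of quadratic differentials with at most simple poles at the $p_i$. It has dimension $N$. Let $(E',\Psi)\in\mathcal M^\Gamma$ lie over a differential $q'$ that has simple zeros and a pole at every $p_i$. This is an open condition, and both endpoints satisfy it. Since $\pi^*q'$ has a simple zero, $\Psi$ has no invariant line subbundle. So $(E',\Psi)$ is stable.

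The tangent space of $\mathcal M$ at this point is the first hypercohomology of

$$\operatorname{ad}\Psi:\operatorname{End}_0E'\to\operatorname{End}_0E'\otimes K_X.$$

It surjects onto the sections of the cokernel. The map $\psi\mapsto\operatorname{tr}(\Psi\psi)$ sends that cokernel onto $K_X^2(-Z)$ with torsion kernel, where $Z$ is the zero divisor of $\Psi$. So the image of $d\mathbf b$ is $H^0(K_X^2(-Z))$.

The divisor $Z$ lies over the $p_i$. Near those points every element of $\mathcal B^\Gamma$ is divisible by $\pi^*q'$, and so vanishes on $Z$. Averaging over $\Gamma$ shows that $\mathbf b:\mathcal M^\Gamma\to\mathcal B^\Gamma$ is a submersion at our point.

Finally, apply Riemann–Roch to the invariant direct images on $E_\tau$ of the two terms of the complex. It shows that $\dim\mathcal M^\Gamma$ is the number of nontrivial eigenvalues of a generator of the isotropy group on $\operatorname{End}_0E'$, summed over the $p_i$. This is at most $2N$. The $N$ components of $\mathbf b$ are independent and Poisson commute, and the fibres are compact. By the Liouville–Arnold theorem the fibres are finite unions of tori. ∎
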